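# Analysis of a degree-robust low-order preconditioner for isogeometric discretizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral element matrices are spectrally equivalent, uniformly in the degree, to lowest-order finite element matrices on the Gauss–Lobatto grid. In this paper, we prove the corresponding statement for isogeometric analysis. For every space of maximally smooth splines on a quasi-uniform mesh, we construct interpolation nodes, one per degree of freedom, such that a spline and its piecewise linear interpolant have equivalent $L^2$ norms and equivalent $H^1$ seminorms. The constants are independent of the degree and the meshsize. Hence, on conforming multipatch domains in any dimension, the spline de Rham complex is uniformly isomorphic to a lowest-order finite element complex. Every preconditioner for the latter yields one for the former, with the same condition number up to a constant factor.

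## 1 Introduction

Isogeometric analysis (IgA) discretizes partial differential equations with the smooth splines that also describe the geometry [14]. High degree and high smoothness give good accuracy per unknown. They also lead to matrices with wide stencils and large condition numbers.

For spectral elements, the standard remedy is the *FEM–SEM equivalence*. A polynomial of degree $p$ and its piecewise linear interpolant at the Gauss–Lobatto points have equivalent $L^2$ norms and $H^1$ seminorms, uniformly in $p$. The method goes back to Orszag [19] and was analysed in [4, 20]. It has been extended to the de Rham complex [22] and, recently, to triangles in Duffy coordinates [21] and to variable-order nonconforming discretizations [24].

IgA has an analogous device. Beirão da Veiga, Cho, Pavarino and Scacchi [1] and Hofer [12] read the B-spline coefficients as nodal values of a piecewise bilinear function on an auxiliary grid. They prove norm equivalences and then apply finite element theory to domain decomposition methods. A de Rham version of this identification is given in [3]. Its constants grow exponentially in $p$: on a uniform mesh, the spline with alternating coefficients is smaller than its control polygon by a factor of order $(2/\pi)^p$. Schneckenleitner and Takacs [27] point out that the low-order route, although successful for spectral methods, gives no reasonable dependence on $p$ in IgA. The degree-robust methods in [13, 26] use other tools. Demko [7] showed that every spline space has stable interpolation nodes, but his bound is also exponential in $p$. To our knowledge, it has been open whether smooth splines have a degree-uniform counterpart of the Gauss–Lobatto grid.

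We answer this question affirmatively for maximally smooth splines on quasi-uniform meshes. We keep the idea of [1, 12], a bijection onto a piecewise linear space that preserves both norms. We replace the coefficients by point values, and require each node to be the centre of mass of the weighted square of its own Lagrange function. For polynomials, this condition characterizes Gaussian quadrature nodes. For splines it does not make the Gram matrix diagonal, but it fixes the signs of all its entries. This turns out to be enough.

Several tools are borrowed. The determinants in Lemma 1 are volumes of Gelfand–Tsetlin polytopes [18], and total positivity of the interpolation error kernel is classical, cf. [15]. The partial fraction argument in Lemma 2 is modelled on Cotlar's identity [5]. The Blaschke products in Lemmas 3 and 4 follow Newman's work on Müntz polynomials [16, 17]. Repeated integration by parts is used for degree-robust spline estimates in [25, 28]. Deriving $H^1$ stability from weighted $L^2$ stability follows the polynomial case [2].

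As a model problem, we consider differential forms of order $r$ on a domain $\Omega\subset\mathbb R^d$: find $u$ such that
$$a(u,v):=\int_\Omega \alpha\,\mathrm du\cdot\mathrm dv+\beta\,u\cdot v\;dx=\langle F,v\rangle\qquad\forall v. \tag{1}$$
Here $\alpha,\beta\ge0$, and essential conditions may be imposed on a union of patch faces. This covers diffusion problems, problems in $H(\operatorname{curl})$ and $H(\operatorname{div})$, and mass matrices.

Section 2 fixes the notation, and Section 3 defines the nodes and the preconditioner. Section 4 contains the univariate estimates. They are combined in Section 5 to obtain the norm equivalences and the condition number bound. Section 6 gives conclusions.

## 2 Splines for Isogeometric Analysis

Let $0=t_0<t_1<\dots<t_{N+1}=1$, and let $S$ be the space of $C^{p-1}$ piecewise polynomials of degree $p$ on this mesh. Its dimension is $n+1$, where $n:=N+p$. We write $S_0:=S\cap H^1_0(0,1)$ and $S':=\{s':s\in S\}$. The space $S'$ is the spline space of degree $p-1$ on the same mesh. The $L^2(0,1)$ norm is denoted by $\|\cdot\|$.

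**Assumption 1.** There are $\gamma\ge1$ and $h\le1$ such that $h/\gamma\le t_{m+1}-t_m\le h$ for all $m$.

Unless stated otherwise, $c$, $C$ and the constants hidden in $\lesssim$ and $\approx$ depend only on $\gamma$.

The local resolution of $S$ is described by a function $\rho$. With $L:=\min(1,ph)$ and $\delta(x):=\min(x,1-x,L)$, we set
$$\Lambda:=\frac pL+\frac1h\log_+\frac{L}{h+\delta},\qquad \rho_0:=\frac1{p\Lambda(0)},\qquad \rho^2:=\frac{\delta+\rho_0}{p\Lambda}. \tag{2}$$
Then $\Lambda\ge1/h$, $\rho(0)=\rho_0\le h/p$ and $\rho\lesssim h$. For $\delta(x)\le\delta(y)$, we have
$$1\le\frac{\Lambda(x)}{\Lambda(y)}\le1+\log\frac{h+\delta(y)}{h+\delta(x)}. \tag{3}$$
Differentiation gives $0\le d\rho/d\delta\le\rho/(\delta+\rho_0)$. Hence $\rho/(\delta+\rho_0)$ is nonincreasing in $\delta$, and $\rho$ is 1-Lipschitz. For $p\ge2$, replacing $p$ by $p-1$ changes $\rho$ by a bounded factor.

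We also use $j(x):=(px\Lambda(x))^{1/2}$. For $\rho_0\le x\le\min(L,1/2)$, (2) and (3) give
$$\rho(x)\approx\frac{x}{j(x)},\qquad j(x)\gtrsim\Big(\frac x{\rho_0}\Big)^{1/4},\qquad j(x)^2\le p^2\,\frac xL\Big(1+\log\frac Lx\Big). \tag{4}$$

Finally, if an interval $K$ satisfies $|K|\le M\max_K\rho$ with $M\ge2$, then
$$\max_K\rho\lesssim M\log M\,\min_K\rho. \tag{5}$$
Indeed, let $y$ maximize $\delta$ on $K$, and put $\Delta:=\delta(y)+\rho_0$. If $\delta+\rho_0\ge\Delta/2$ on $K$, then $\rho$ varies by a factor of at most 2. Otherwise $\Delta\le2M\rho(y)$, so that $\Delta/h\le p\Lambda(y)\Delta\le4M^2$. By (3), $\rho(y)/\rho_0=(\Delta/\rho(y))\Lambda(0)/\Lambda(y)\lesssim M\log M$.

## 3 Low-order preconditioning for IgA

### 3.1 Balanced nodes

Let $p\ge2$. A set $X$ of nodes $0=x_0<x_1<\dots<x_n=1$ is *admissible* if interpolation from $S$ at $X$ is uniquely solvable. The Greville points are an example. We denote the Lagrange basis by $\ell_0,\dots,\ell_n$, the spline interpolation operator by $I$, and the piecewise linear interpolation operator by $I_1$. The intervals $[x_a,x_{a+1}]$ are called *gaps*.

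**Definition 1.** Let $\mu$ be a finite positive measure on $[0,1]$. An admissible set $X$ is *balanced* for $\mu$ if
$$\int_0^1(x-x_a)\,\ell_a(x)^2\,d\mu(x)=0\qquad\text{for }0<a<n. \tag{6}$$

The preconditioner uses nodes that are balanced for $\rho^{-2}dx$. Their existence is shown in Proposition 1.

### 3.2 Global space description

Let $\overline\Omega$ be the union of non-overlapping patches $G_k([0,1]^d)$.

**Assumption 2.** The maps $G_k$ are bi-Lipschitz, with $\|\nabla G_k\|_\infty\le C_GH_k$ and $\|(\nabla G_k)^{-1}\|_\infty\le C_G/H_k$ for some $H_k>0$. Each coordinate direction of each patch carries a spline space of degree at least 2 that satisfies Assumption 1. Patches that meet do so in a common face, of any dimension. On this face, their parametrizations and spline spaces agree up to permutations and reflections of the coordinates.

Let $S_1,\dots,S_d$ be the univariate spaces of a patch. On the unit cube, the spline $r$-forms are
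$$\bigoplus_{|\sigma|=r}\Big(\bigotimes_{i\in\sigma}S_i'\otimes\bigotimes_{i\notin\sigma}S_i\Big)\,dx^\sigma .$$
The space $V^r$ consists of the forms on $\Omega$ whose pull-backs are of this type, whose tangential traces match, and which satisfy the essential conditions.

We choose balanced nodes for each univariate space, with equal nodes for equal spaces and mirrored nodes for mirrored spaces. Replacing $S_i$ by the continuous piecewise linear functions on these nodes, and $S_i'$ by the piecewise constants, defines the lowest-order space $V^r_{\rm lo}$. For $d=3$, these are the mapped trilinear, Nédélec, Raviart–Thomas and piecewise constant elements.

### 3.3 The preconditioner

Let $\Pi$ take averages over the gaps, so that $\Pi s'=(I_1s)'$. We define $\mathcal I:V^r\to V^r_{\rm lo}$ on each patch by applying $I_1$ to the factors $S_i$ and $\Pi$ to the factors $S_i'$. Both univariate maps are bijective, and $I_1$ preserves the endpoint values. Therefore $\mathcal I$ commutes with $\mathrm d$ and with traces, and it is a bijection.

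Let $\mathbf C$ be the matrix of $\mathcal I$, and let $\mathbf K$ and $\mathbf K_{\rm lo}$ be the matrices of (1) on $V^r$ and $V^r_{\rm lo}$. Given a symmetric positive definite preconditioner $\mathbf B$ for $\mathbf K_{\rm lo}$, we precondition $\mathbf K$ by $\mathbf C^{-1}\mathbf B\,\mathbf C^{-T}$. In the B-spline basis, $\mathbf C$ acts on each patch and component as a Kronecker product of matrices of bandwidth $O(p)$. After factorization, the transfer costs $O(p)$ operations per unknown.

## 4 Preliminary results

The first three results do not need Assumption 1. For admissible nodes, we put
$$\varphi_a(x):=(-1)^a(x-x_a)\ell_a(x).$$
A matrix or kernel is *totally nonnegative* if all its minors are nonnegative.

**Lemma 1.** *Let $X$ be admissible.*

(a) *For $0<a<n$, the function $\ell_a$ is nonnegative and log-concave on $[x_{a-1},x_{a+1}]$.*

(b) *For all $a$ and $i$, we have $(-1)^i\varphi_a\ge0$ on $[x_i,x_{i+1}]$. Moreover,*
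$$|\varphi_a(y)\varphi_b(z)|\ge|\varphi_a(z)\varphi_b(y)|\qquad\text{for }a<b,\ y<z. \tag{7}$$

*Proof.* Let $D_p(x_0,\dots,x_n)$ be the collocation determinant of
$$1,\ x,\ \dots,\ x^p,\ (x-t_1)_+^p,\ \dots,\ (x-t_N)_+^p$$
at increasing points. Subtracting consecutive rows shows that $D_p$ is a positive multiple of
$$\int_{x_0}^{x_1}\!\!\cdots\!\int_{x_{n-1}}^{x_n}D_{p-1}(y_0,\dots,y_{n-1})\,dy .$$
Almost everywhere, $D_0$ is the indicator function of the convex set $\{t_m<y_m<t_{m+1}\ \forall m\}$. Marginals of log-concave functions are log-concave [23]. By induction, $D_p$ is nonnegative and log-concave. Cramer's rule gives (a).

For (b), we define $G(\cdot,t):=(1-I)(\cdot-t)_+^p$. The distributional derivative of order $p+1$ of $x\ell_a$ is $(p+1)\ell_a^{(p)}$ plus point masses at the breakpoints. Since $\varphi_a=(-1)^a(1-I)(x\ell_a)$, Taylor's formula yields
$$\varphi_a(x)=\frac{p+1}{p!}\int_0^1G(x,t)\,(-1)^a\ell_a^{(p)}(t)\,dt .$$

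Let $x\in(x_i,x_{i+1})$ and $t\in(t_m,t_{m+1})$. By the Schur complement formula, a minor of $G$ equals a determinant of type $D_p$, with additional points and breakpoints appended, divided by $D_p(X)$. Sorting its rows and columns shows that $(-1)^{n-i+N-m}G(x,t)$ is totally nonnegative.

The B-spline collocation matrix is totally nonnegative [6]. Hence, so is its inverse after a checkerboard change of signs. With the same change of signs, differentiation acts on B-spline coefficients as a nonnegative bidiagonal matrix. Therefore $(-1)^{N-m+n-a}\ell_a^{(p)}(t)$ is totally nonnegative in $(t,a)$.

By the Cauchy–Binet formula, $(-1)^i\varphi_a(x)$ is totally nonnegative in $(x,a)$. Its minors of orders one and two give (b). ∎

**Lemma 2.** *Let $X$ be balanced for $\mu$, and put $P_a:=\int\ell_a^2\,d\mu$. For $0<a<n$ and every $b\ne a$,*
$$\int\ell_a^2\,\frac{x-x_a}{x-x_b}\,d\mu\le0. \tag{8}$$
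*For every continuous concave function $v\ge0$ and every $s\in S_0$,*
$$\int s^2v\,d\mu\le2\sum_{0<a<n}v(x_a)P_a\,s(x_a)^2. \tag{9}$$

*Proof.* All quotients below extend continuously to the nodes. Let $a\neq b$ be interior indices, and let $\kappa$ be the limit of $|\varphi_a/\varphi_b|$ at $x_b$. By (7),
$$(x_b-x_a)\,\frac{|\varphi_a|-\kappa|\varphi_b|}{x-x_b}\le0 .$$
We multiply by $|\varphi_b|$, or by $|\varphi_a|+\kappa|\varphi_b|$, and integrate. Since (6) reads $\int\varphi_b^2/(x-x_b)\,d\mu=0$, we obtain
$$(x_b-x_a)\int\frac{|\varphi_a\varphi_b|}{x-x_b}\,d\mu\le0,\qquad(x_b-x_a)\int\frac{\varphi_a^2}{x-x_b}\,d\mu\le0. \tag{10}$$
The integrand in (8) equals
$$\frac1{x_b-x_a}\Big(\frac{\varphi_a^2}{x-x_b}-\frac{\varphi_a^2}{x-x_a}\Big),$$
so (8) follows for interior $b$. For $b\in\{0,n\}$, it follows from (6) and $(x-x_a)/(x-x_b)\le(x-x_a)/(x_a-x_b)$.

Comparing $v$ with its chord through $x_a$ and $x_b$ gives
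$$\frac{v(x)}{(x-x_a)(x-x_b)}\le\frac{v(x_b)}{(x_b-x_a)(x-x_b)}+\frac{v(x_a)}{(x_a-x_b)(x-x_a)} .$$
We multiply by $|\varphi_a\varphi_b|=\varphi_a\varphi_b$ and use (10). This yields
$$(-1)^{a+b}\int\ell_a\ell_b\,v\,d\mu\le0\qquad(a\ne b).$$
Comparing $v$ with a tangent at $x_a$ and using (6) gives $\int\ell_a^2v\,d\mu\le v(x_a)P_a$. Hence (9) holds without the factor 2 whenever the numbers $(-1)^as(x_a)$ are nonnegative. Splitting these numbers into positive and negative parts proves (9). ∎

**Proposition 1.** *There are nodes that are balanced for $\rho^{-2}dx$. If the mesh is symmetric, they can be chosen symmetric.*

*Proof.* The admissible interior nodes form a bounded open set $\mathcal X\subset\mathbb R^{n-1}$. Let $\xi\in\mathcal X$ be the interior Greville points. For $0\le\theta\le1$, let $\mu_\theta$ be $\theta\rho^{-2}dx$ plus a point mass $1-\theta$ at each $\xi_a$. Only the zero function in $S_0$ vanishes $\mu_\theta$-almost everywhere.

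We first show that the balanced pairs $(\theta,X)$ form a compact subset of $[0,1]\times\mathcal X$. Take a sequence of them that converges to $(\theta^*,X^*)$. Fix an interior index $a$. Along a subsequence, $\ell_a/\|\ell_a\|_{C^1}$ converges in $C^1$ to some nonzero $u\in S_0$.

Suppose that $u$ vanishes on the closed interval between $x_a^*$ and $x_b^*$, where $b=a\pm1$. This includes the case $x_a^*=x_b^*$. The negative part of the normalized integrand in (8) is supported in the gap and tends to zero uniformly. So (8) forces $u=0$ $\mu_{\theta^*}$-almost everywhere, which is impossible.

Thus both limit gaps have positive length, and $u$ is positive somewhere in each of them. Log-concavity gives $u(x_a^*)>0$. Consequently, all the $\ell_a$ stay bounded, and $X^*$ is admissible.

Next, let $X$ be balanced for $\mu_0$, which has $n-1$ atoms. If $\ell_a$ vanishes at all atoms different from $x_a$, then $x_a$ is an atom. Otherwise, (8) shows that both open gaps next to $x_a$ contain an atom. If $k\ge1$ indices were of the second type, there would be at least $(n-1-k)+(k+1)=n$ atoms. Hence $X=\xi$.

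Near $\xi$, the left-hand side of (6) for $\mu_0$ is $\xi_a-x_a+O(|X-\xi|^2)$. Its Brouwer degree is therefore $\pm1$, and homotopy invariance provides a solution for $\theta=1$. For a symmetric mesh, the same argument applies in the affine space of symmetric node sets. ∎

The next two lemmas show that $\rho$ is the resolution of $S$. They hold for all $p\ge1$.

**Lemma 3.** *For all $s\in S$, we have $\|\rho s'\|\lesssim\|s\|$.*

*Proof.* For bounded $p$, this is the usual inverse inequality. Let $p$ be large. By symmetry, it suffices to estimate the norm on $[0,1/2]$.

*Step 1: an integral representation.* We move the origin to a point $x_*\in[0,1/2]$, chosen below, and restrict $s$ to $[0,l]$ with $l:=L/2$. Let $\|s\|_*$ be the $L^2$ norm on this interval. Let $\tau$ run through the breakpoints in $(0,l)$ and through $p+1$ copies of $l$. Define
$$f(\zeta):=\int_0^l\frac{s(x)\,dx}{(1+x\zeta)^{p+2}},\qquad\mathcal B(\zeta):=\prod_\tau\frac{1+\tau\zeta}{1-\tau\zeta}.$$
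For $s=(\tau-x)_+^p$, one finds $f=\tau^{p+1}/((p+1)(1+\tau\zeta))$. The polynomials are spanned by the $\tau$-derivatives of these functions at $\tau=l$. Hence $f\mathcal B$ is rational, vanishes at infinity, and has no poles in $\operatorname{Re}\zeta\le0$. By the residue theorem,
$$s^{(m)}(x)=\frac{(p+1)!}{(p-m)!}\,\frac1{2\pi i}\oint_\Gamma f(\zeta)\,\zeta^m(1+x\zeta)^{p-m}\,d\zeta ,$$
provided that $x$ is not a breakpoint and $\Gamma$ encloses exactly the poles $-1/\tau$ with $\tau>x$.

The function $(1+x\zeta)^{-p-2}$ is the average of $e^{-x\zeta g}$ with respect to the probability density $g^{p+1}e^{-g}/(p+1)!$. The inequality of Jensen and Plancherel's theorem give
$$\int_{\mathbb R}|f(iy)|^2dy\le\frac{2\pi}{p+1}\|s\|_*^2 .$$
By Carleson's embedding theorem [11], the $L^2$ norm of an $H^2$ function on a segment or circular arc in the closed half-plane is at most an absolute constant times its norm on the boundary line. We apply this to $f\mathcal B$. For the contours used below, the C–S inequality (Cauchy–Schwarz) then gives
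$$|s^{(m)}(x)|^2\lesssim p\,\|s\|_*^2\int_\Gamma|p\zeta|^{2m}\,|1+x\zeta|^{2(p-m)}\,|\mathcal B|^{-2}\,|d\zeta|. \tag{11}$$

*Step 2: the interval $[0,\rho_0]$.* Take $x_*=0$, and let $\Gamma$ bound the left half-disc of radius $R:=2\gamma\Lambda(0)$. We have $\tau R\ge2$ and $\sum1/\tau\lesssim R$. Thus $|\mathcal B|^{-1}\lesssim1$ on $\Gamma$. Also $|1+x\zeta|^p\lesssim1$ for $x\le\rho_0$. So (11) gives $|s'(x)|^2\lesssim\rho_0^{-3}\|s\|^2$, which suffices on $[0,\rho_0]$.

*Step 3: derivatives near a point $y\in[\rho_0,1/2]$.* Put
$$\xi:=\min(y,\varepsilon L),\qquad x_*:=y-\xi,\qquad J:=A\,j(\xi),\qquad\kappa:=J/p .$$
We first choose $A$ large, and then, using (4), choose $\varepsilon$ so small that $\kappa\le1/4$. We may assume that $p\ge1/\varepsilon$ and $\varepsilon L\ge\rho_0$. In the shifted coordinate, let $x\in[\xi/2,2\xi]$, and put $Y:=x/\kappa\ge\xi$.

The smallest $\tau\ge\xi$ satisfies $1/\tau\lesssim\Lambda(\xi)$. This follows from $\tau\ge h/\gamma$ if $x_*=0$, and from $\tau\ge\varepsilon L$ otherwise. Assumption 1 now gives $\Sigma:=\sum_{\tau\ge Y}1/\tau\lesssim\Lambda(\xi)$, with a constant independent of $A$ and $\varepsilon$. For large $A$, we therefore have
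$$J\ge1,\qquad64\,x\Sigma\le p\kappa^2,\qquad Y\le l,\qquad Y/h\le J .$$

Let $\Gamma$ be the triangle with vertices $\pm i\kappa/x$ and $-1/x$. On its vertical side, $|\mathcal B|=1$ and $|1+x\zeta|^p\le e^J$. The two other sides are conjugate. On the upper one, $\zeta=(-\theta+i(1-\theta)\kappa)/x$ with $0\le\theta\le1$, and $|1+x\zeta|=(1-\theta)(1+\kappa^2)^{1/2}$. With $\sigma:=\tau/x$, we have
$$\Big|\frac{1-\tau\zeta}{1+\tau\zeta}\Big|^2=1+\frac{4\sigma\theta}{(1-\sigma\theta)^2+\sigma^2(1-\theta)^2\kappa^2}.$$
For $\tau\ge Y$, the last fraction is at most $16\theta/(\sigma\kappa^2)$ if $\theta\le1/2$, and at most $32/\sigma$ otherwise. Together, these $\tau$ contribute a factor of at most $e^{J+p\theta/8}$ to $|\mathcal B|^{-1}$.

For $\tau<Y$, we write the factor as $|\tau+z|/|\tau-z|$, where $z:=-1/\zeta$ satisfies $|z|\le2Y$. The breakpoint closest to $\operatorname{Re}z$ contributes at most
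$$1+2|\zeta|/|\operatorname{Im}\zeta|\le(3+2p\theta)/(1-\theta).$$
The $i$-th closest of the others has distance at least $ih/(2\gamma)$ from $\operatorname{Re}z$. Their product is at most $\prod_i6\gamma Y/(ih)\le e^{CJ}$.

For $m\le p/2$, it follows that $|1+x\zeta|^{p-m}|\mathcal B|^{-1}\lesssim e^{CJ-p\theta/4}$ on the slanted sides. There, $|p\zeta|\le(J+p\theta)/x$. Integrating in (11), with $m:=\lceil J\rceil+1$, we obtain
$$|s^{(m)}(x)|\le\xi^{-1/2}(Cm/\xi)^m\,\|s\|_* . \tag{12}$$

*Step 4: summation.* Let $q$ be the Taylor polynomial of $s$ of degree $m-1$ at $\xi$, and let $K:=[\xi-\eta\xi,\xi+\eta\xi]$. For a small constant $\eta$, (12) gives
$$\|s-q\|_{L^2(K)}+\frac\xi J\|s'-q'\|_{L^2(K)}\lesssim e^{-J}\|s\|_* .$$
Let $K'$ be the middle half of $K$. Bernstein's $L^2$ inequality gives $\|q'\|_{L^2(K')}\lesssim(J/\xi)\|q\|_{L^2(K)}$. Since $\rho\approx\xi/J$ on $K$, we conclude that
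$$\|\rho s'\|_{L^2(K')}^2\lesssim\|s\|_{L^2(K)}^2+e^{-2J}\|s\|_*^2 .$$
We cover $[\rho_0,1/2]$ by such intervals $K'$ so that the intervals $K$ have bounded overlap. For $y\le\varepsilon L$, there are boundedly many per dyadic range, and $\sum e^{-2J}\lesssim1$ by (4). For $y>\varepsilon L$, the intervals $[x_*,x_*+l]$ have bounded overlap. Summation proves the lemma. ∎

**Lemma 4.** *Let $r\in L^2(0,1)$ be orthogonal to $S$, and put $R(x):=\int_0^xr$. Then $\|R/\rho\|\lesssim\|r\|$.*

*Proof. Step 1: the estimate without the logarithm.* Put $k:=p+1$ and $F(x):=\int_0^x(x-y)^pr(y)\,dy/p!$. By orthogonality, $F$ vanishes at the breakpoints and has zeros of order $k$ at 0 and 1. The function
$$v(x):=\frac L{p^2}\Big(\frac1x+\frac1{1-x}+\frac1L\Big)^{-1}\approx\frac{L\,\delta(x)}{p^2}$$
is smooth and concave. Define $E_m:=\int v^{-m}(F^{(k-m)})^2$ for $0\le m\le k$.

Let $0<m<k$ and $u:=F^{(k-m)}$. Integration by parts gives
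$$E_m=-\int v^{-m-1}F^{(k-m-1)}(vu'-mv'u),$$
$$\int v^{-m-1}(vu'-mv'u)^2=E_{m-1}+m\int v^{-m}v''u^2\le E_{m-1}.$$
The integrals are finite by Hardy's inequality. The boundary terms vanish because $u=o(\delta^{m-1/2})$ at the endpoints. Thus $E_m^2\le E_{m-1}E_{m+1}$, and hence $E_1/E_0\le(E_k/E_0)^{1/k}$.

Every $x$ lies in an interval of length at most $2\delta(x)$ that contains $k$ zeros of $F$, counted with multiplicity. By Rolle's theorem and the interpolation error formula,
$$|F(x)|\le\frac{(2\delta(x))^{k-1/2}}{p!}\,\|r\|_{L^2(x-2L,\,x+2L)} ,$$
where $r$ is extended by zero. Since $\delta\le L$, integration gives $E_k\le C^kE_0$. Hence $\int R^2/v\lesssim\|r\|^2$.

This proves the required estimate on the set where $\Lambda\le Kp/L$, for any fixed constant $K$.

*Step 2: scales in the remaining set.* By symmetry, it remains to consider $x\le1/2$ with $\Lambda(x)>Kp/L$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator and $j:=j(x)$. We claim that
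$$|R(x)|\lesssim\rho(x)\,\mathcal Mr(x)+e^{-cj}\sqrt x\,\|r\|, \tag{13}$$
and that the last term can be omitted if $j\le j_0$, for any fixed $j_0$. This will finish the proof, since $\mathcal M$ is bounded on $L^2$ and $\int_{\rho_0}^Le^{-2cj}j^2\,dx/x\lesssim1$ by (4).

If $j\le j_0$, then $x\lesssim\rho(x)$, and the claim is immediate. Otherwise, we fix a large constant $A$ and then take $K$ and $j_0$ large. Until $A$ has been fixed, the constants are independent of it. Put
$$\lambda:=\log\frac L{h+x},\qquad t:=\frac{Apx}j,\qquad\bar t:=t+h,\qquad T:=\bar t\,e^{\lambda/10}.$$
Then $\lambda\ge K-1$, $\Lambda(x)\approx\lambda/h$ and $t\Lambda(x)=Aj$. Moreover, $t\le A\sqrt{xL}$ and $t\gtrsim h/\lambda$. For large $K$, this implies $\bar t\le Le^{-\lambda/3}$, $\bar t\lesssim\lambda t$ and $T\le1/2$. Using $ph\ge L$, we get
$$\frac{pt}T\gtrsim\frac{e^{2\lambda/15}}\lambda\,\frac Th,\qquad\frac Th\gtrsim\frac{e^{\lambda/10}}\lambda\,(Aj+\lambda). \tag{14}$$
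In what follows, $\tau$ runs through the breakpoints in $[4\bar t,T]$. Then $\Sigma:=\sum1/\tau\approx\Lambda(x)$, and so $t\Sigma\approx Aj$.

*Step 3: approximation of Bernstein polynomials.* For complex $\sigma$ with $|\sigma|=1/2$, put $z_0:=t/(1-\sigma)$. Then $\operatorname{Re}z_0\ge2t/3$ and $|z_0|\le2t$. Define
$$\mathcal B(z):=\prod_\tau\frac{\tau-z}{\tau+z},\qquad H(z):=\frac{\mathcal B(z_0)\,(z_0+t)^3}{\mathcal B(z)\,(z-z_0)\,(z+t)^3}.$$
Let $-c_\tau$ be the residue of $H$ at $\tau$, and put $s_\sigma(y):=\sum_\tau c_\tau(1-y/\tau)_+^p$. This is a complex-valued spline in $S$.

For $0<y\le\varepsilon t$, the residue theorem gives
$$|(1-y/z_0)^p-s_\sigma(y)|=\frac1{2\pi}\Big|\int_{\operatorname{Re}z=y/2}(1-y/z)^pH(z)\,dz\Big| .$$
On this line, $|1-y/z|=1$, $|\mathcal B|^{-1}\le e^{Cy\Sigma}$ and $|\mathcal B'/\mathcal B|\lesssim\Sigma$. Also $|\mathcal B(z_0)|\le e^{-ct\Sigma}$. For a small constant $\varepsilon$, it follows that $|H|\lesssim e^{-cAj}t^3/(t+|z|)^4$ on the line.

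We estimate the integral once directly, and once after an integration by parts based on
$$(1-y/z)^p=\frac{z^2}{(p+1)y}\,\partial_z(1-y/z)^{p+1}.$$
This bounds it by $Ce^{-cAj}\min\big(1,t^2\Sigma/(py)\big)$. Since $t^2\Sigma/p\approx A^2x$, the $L^2$ error on $[0,\varepsilon t]$ is at most $CAe^{-cAj}\sqrt x$.

Now let $y\ge\varepsilon t$. By the separation of the breakpoints,
$$|c_\tau|\lesssim\prod_{\tau'\ne\tau}\frac{\tau'+\tau}{|\tau'-\tau|}\le e^{CT/h}.$$
So (14) gives $|s_\sigma(y)|\le e^{-py/(2T)}$. Since $T/p\le Axe^\lambda$, (14) also shows that the $L^2$ norm of $s_\sigma$ on $[\varepsilon t,1]$ is at most $CAe^{-Aj}\sqrt x$.

Write $u:=y/t$, and let $b_i(u):=\binom pi u^i(1-u)^{p-i}$. Then $(1-y/z_0)^p=\sum_ib_i(u)\sigma^i$. We extend $b_i$ by zero for $u>1$ and note that $b_i(u)\le2^ie^{-pu/2}$. By (14), $p$ is much larger than $Aj$, so this bound controls $b_i$ on $y\ge\varepsilon t$. Cauchy's formula in $\sigma$ now gives
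$$\operatorname{dist}_{L^2}\big(b_i(\cdot/t),S\big)\lesssim2^iA\,e^{-cAj}\sqrt x. \tag{15}$$

*Step 4: approximation of a step function.* Let $\nu:=\lceil4j/A\rceil$ and $\bar u:=\nu/p$. Then $x/t\le\bar u/4$ and $32\bar u\le1$. Convolution with the Jackson kernel [9], after a cosine substitution, gives a polynomial $Q$ of degree at most $\nu$ such that
$$|Q(u)-1_{[0,x/t]}(u)|\lesssim(1+p|u-x/t|)^{-2}\qquad\text{on }[0,32\bar u].$$
Put
$$\chi(u):=\sum_{i\le\nu}\binom{p-\nu}iu^i(1-u)^{p-\nu-i},\qquad g:=\chi Q .$$
On $[0,1]$, we have $0\le\chi\le1$. On $[0,x/t]$, we have $1-\chi\le2^{-\nu}(1+u)^p\le e^{-\nu/3}$.

On $[32\bar u,1]$, the Chebyshev growth bound gives $|Q|\lesssim(u/(8\bar u))^\nu$. Moreover, $\chi\le2^\nu e^{-pu/4}$, so $|g|\lesssim e^{-pu/8}$ there. We extend $g$ by zero for $u>1$. Since $t/p\approx A\rho(x)$, we obtain
$$|g(y/t)-1_{[0,x]}(y)|\lesssim\Big(1+\frac{|y-x|}{A\rho(x)}\Big)^{-2}+e(y),\qquad\|e\|\lesssim e^{-c\nu}\sqrt x. \tag{16}$$

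The polynomial $g$ has degree at most $p$ and is divisible by $(1-u)^{p-2\nu}$. Thus $g=\sum_{i\le2\nu}g_ib_i$, and
$$(1+z)^p\,g\Big(\frac z{1+z}\Big)=\sum_{i\le2\nu}g_i\binom piz^i .$$
On the circle $|z|=\bar u$, the left-hand side is at most $C^\nu$ in modulus. Since $\binom pi\bar u^i\ge4^{-\nu}$ for $i\le2\nu$, it follows that $|g_i|\le C^\nu$.

We now fix $A$ so large that the decay in (15) dominates this growth. Then $\operatorname{dist}_{L^2}(g(\cdot/t),S)\lesssim e^{-cj}\sqrt x$. Together with (16) and $r\perp S$, this proves (13). ∎

From now on, $p\ge2$, $w:=\rho^{-2}$, and $X$ is any node set that is balanced for $w\,dx$. We write $\rho_a:=\rho(x_a)$ and $P_a:=\int\ell_a^2w\,dx$.

For $s\in S_0$, we have $\|s'\|^2=-\int ss''\le\|s/\rho\|\,\|\rho s''\|$. Lemma 3 for $S'$ therefore gives
$$\|s'\|\lesssim\|s/\rho\|\qquad\forall s\in S_0. \tag{17}$$
For $u\in H^1(0,1)$, let $s_u\in S$ be defined by $s_u(0)=u(0)$ and by requiring that $s_u'$ is the $L^2$ projection of $u'$ onto $S'$. The error $R:=u-s_u$ vanishes at both endpoints. Lemma 4 for $S'$ gives
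$$\|R/\rho\|\lesssim\|R'\|\le\|u'\|,\qquad\|R'\|\lesssim\|\rho u''\|\quad\text{if }u\in H^2. \tag{18}$$
The last estimate follows from $\|R'\|^2=-\int Ru''$.

**Proposition 2.** *We have $x_{a+1}-x_a\approx\rho(x)$ for all $x\in[x_a,x_{a+1}]$. Moreover, $P_a\lesssim1/\rho_a$ for $0<a<n$.*

*Proof.* Let $0<a<n$ and $b=a\pm1$. Let $g$ be the length of the gap between $x_a$ and $x_b$. The integrand in (8) is negative only in this gap. Its integral over the complement is therefore at most
$$\Gamma:=\int_{\rm gap}\ell_a^2w\,\frac{|x-x_a|}{|x-x_b|}\,dx .$$
By (17), we also have
$$\ell_a(x)^2\lesssim|x-x_b|\,P_a. \tag{19}$$

*Lower bound for the gaps.* Suppose that $g\le\rho_a/4$. For $|x-x_b|\le2g$, we have $w\approx\rho_a^{-2}$. Elsewhere, $(x-x_a)/(x-x_b)\ge1/2$. Hence (19) gives
$$P_a\le\int_{|x-x_b|\le2g}\ell_a^2w\,dx+2\Gamma\lesssim(g/\rho_a)^2P_a .$$
So $g\gtrsim\rho_a$ in all cases, and $g\gtrsim\rho$ on the whole gap. The trace inequality on intervals of length $c\rho_a$ now yields, for $u\in H^1(0,1)$,
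$$\sum_a\frac{u(x_a)^2}{\rho_a}\lesssim\|u/\rho\|^2+\|u'\|^2,\qquad\sum_a\rho_a\,u(x_a)^2\lesssim\|u\|^2+\|\rho u'\|^2. \tag{20}$$

*A bound for $P_a$.* Let $M\ge2$ be the smallest number such that $|K|\le M\max_K\rho$ for every gap $K$. Let $W$ be the maximum of $w$ on the two gaps next to $x_a$. Let $\eta$ be the distance from $x_a$ to the nearest point where $\ell_a=1/e$, and choose $b$ on the side of this point.

The number $\eta$ is smaller than the lengths of both gaps. By log-concavity, $\ell_a\le e$ on $[x_a-\eta,x_a+\eta]$, and $\ell_a\lesssim e^{-|x-x_a|/\eta}$ on the gap towards $x_b$. These two sets contribute at most $CW\eta$ to $P_a$. Outside them, $(x-x_a)/(x-x_b)\ge\eta/(2g)$. Hence $P_a\lesssim W\eta+(g/\eta)\Gamma$.

The half of the gap next to $x_a$ contributes at most $CW\eta^2/g$ to $\Gamma$. On the other half, the exponential bound and (19) give
$$\ell_a^2\lesssim e^{-g/(2\eta)}(|x-x_b|P_a)^\epsilon,\qquad\epsilon:=1/20 .$$
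Therefore $P_a\lesssim W\eta\,(1+(\eta P_a)^\epsilon)$, and so
$$P_a\lesssim W\eta\,\max(1,W\eta^2)^{\epsilon/(1-\epsilon)} .$$
We apply (5) to a gap on which $W$ is attained. This gives $W\eta\rho_a\lesssim M^3\log^2M$ and $W\eta^2\lesssim M^4\log^2M$. Thus
$$P_a\lesssim M^{7/2}/\rho_a. \tag{21}$$

*Upper bound for the gaps.* Suppose that $M>2$. Take a gap $K=[x_i,x_{i+1}]$ with $|K|=M\bar\rho$, where $\bar\rho:=\max_K\rho$. Put $u(x):=\sin^2(\pi(x-x_i)/|K|)$ on $K$, and $u:=0$ elsewhere. Then $s_u\in S_0$ and $s_u(x_a)=-R(x_a)$ for all $a$. By (9) with $v=1$, (21), (20) and (18),
$$\frac M{\bar\rho}\lesssim\|u/\rho\|^2\lesssim\|R/\rho\|^2+\|s_u/\rho\|^2\lesssim M^{7/2}\|\rho u''\|^2\lesssim\frac{M^{1/2}}{\bar\rho}.$$
Hence $M\lesssim1$. Now (5) and (21) give both assertions. ∎

## 5 Condition number bound

We first prove the univariate norm equivalences.

**Theorem 1.** *Let $p\ge2$, let Assumption 1 hold, and let $X$ be balanced for $\rho^{-2}dx$. Then, for all $s\in S$,*
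$$\|I_1s\|\approx\|s\|,\qquad\|(I_1s)'\|\le\|s'\|\lesssim\|(I_1s)'\| .$$
*The constants depend only on $\gamma$.*

*Proof. The $H^1$ seminorm.* The inequality $\|(I_1s)'\|\le\|s'\|$ holds for any nodes. For $u\in H^1(0,1)$, the spline $Iu-s_u$ lies in $S_0$ and has the nodal values $R(x_a)$. By (17), (9), Proposition 2, (20) and (18),
$$\|(Iu-s_u)'\|^2\lesssim\|(Iu-s_u)/\rho\|^2\lesssim\sum_a\frac{R(x_a)^2}{\rho_a}\lesssim\|u'\|^2 .$$
Hence $\|(Iu)'\|\lesssim\|u'\|$. Taking $u=I_1s$ proves the second assertion. In particular, $\|\ell_a'\|^2\lesssim1/\rho_a$ for all $a$.

*The $L^2$ norm.* Proposition 2 gives $\|I_1s\|^2\approx\sum_a\rho_as(x_a)^2$. By (20) and Lemma 3, this sum is at most $C\|s\|^2$. It remains to prove
$$\|s\|^2\lesssim\sum_a\rho_a\,s(x_a)^2. \tag{22}$$

Put $\omega:=p/(L\Lambda)$ and $d\mu:=dx/\omega$. The function $v:=L(\delta+\rho_0)/p^2$ is concave, and $vw=1/\omega$. So (9) and Proposition 2 give
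$$\int s^2\,d\mu\lesssim\sum_a\frac{\rho_a}{\omega(x_a)}\,s(x_a)^2\qquad\forall s\in S_0. \tag{23}$$
For bounded $p$, we have $\omega\approx1$, and (22) follows on $S_0$. For large $p$, we remove the slowly varying factor $\omega$ by a decay estimate.

For an interior index $b$, put $Z_b:=[x_b+c\rho_b/2,\,x_b+c\rho_b]$. If $c$ is small, this interval lies inside a gap and $\ell_b\ge1/2$ on it. For $a<b$, $z\in Z_b$ and $x>z$, inequality (7) implies
$$|\ell_a(x)|\lesssim\frac z{\rho_b}\,|\ell_a(z)|\,|\ell_b(x)|. \tag{24}$$

Let $h\le y\le1/8$, and let $s\in S_0$ vanish at all nodes beyond $y$. Assume first that the numbers $(-1)^as(x_a)$ are nonnegative. By Lemma 1(b), $|s(x)|=\sum_a|s(x_a)||\ell_a(x)|$ for $x>y$.

Since $\rho(y)/y\lesssim p^{-1/2}$, there are at least $cy/\rho(y)$ indices $b$ with $x_b>y$ and $Z_b\subset[y,2y]$. For each of them, let $z_b$ minimize $|s|$ on $Z_b$. We multiply (24) by $|s(x_a)|$, sum over $a$, and average over $b$. For $x>2y$, this gives
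$$|s(x)|\lesssim\sum_b|s(z_b)|\,|\ell_b(x)|=\Big|\sum_b(-1)^b|s(z_b)|\,\ell_b(x)\Big| .$$
Applying (23) to the spline on the right, we find
$$\int_{2y}^1s^2\,d\mu\lesssim\sum_b\frac{\rho_b}{\omega(x_b)}\,s(z_b)^2\lesssim\int_y^{2y}s^2\,d\mu .$$
Hence $\int_{2y}^1s^2d\mu\le q\int_y^1s^2d\mu$, with a constant $q<1$.

Put $y_i:=2^ih$. Let $s\in S_0$ vanish at all nodes beyond $1/2$. We write $s=\sum_is_i$, where $s_0$ carries the nodal values in $[0,y_0]$, and $s_i$ carries those in $(y_{i-1},y_i]$. Let $E_i$ be the right-hand side of (23) for $s_i$. We split each $s_i$ into two alternating parts and iterate the last estimate. For $i<k$ and $y_{k-1}<1/2$, this yields
$$\int_{y_{k-1}}^1s_i^2\,d\mu\lesssim q^{k-i}E_i .$$
Together with (23) for $\sum_{i\ge k}s_i$ and the Cauchy–Schwarz inequality, we obtain
$$\int_{y_{k-1}}^1s^2\,d\mu\lesssim\sum_{i\ge k}E_i+\sum_{i<k}q^{(k-i)/2}E_i .$$

Put $\omega_i:=\omega(\min(y_i,1/2))$. By (3), $\omega_i\le\omega_k\le(1+k-i)\,\omega_i$ for $i\le k$, and $\omega(x_a)\approx\omega_i$ at the nodes belonging to $s_i$. Moreover,
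$$\omega\le\omega_0+\sum_{k\ge1}(\omega_k-\omega_{k-1})\,1_{(y_{k-1},1]} .$$
Consequently,
$$\|s\|^2=\int s^2\omega\,d\mu\lesssim\sum_iE_i\Big(\omega_i+\sum_{k>i}q^{(k-i)/2}\omega_k\Big)\lesssim\sum_i\omega_iE_i\approx\sum_a\rho_a\,s(x_a)^2 .$$
Nodal values beyond $1/2$ are treated by reflection. This proves (22) on $S_0$.

Finally, fix $z\in Z_1$. Then $z\approx\rho_0$. Since $\|\ell_0'\|^2\lesssim1/\rho_0$, we have $|\ell_0|\lesssim1$ on $[0,z]$. By (24), $|\ell_0|\lesssim|\ell_1|$ on $[z,1]$. Hence $\|\ell_0\|^2\lesssim\rho_0$. The same holds for $\ell_n$, and (22) follows on $S$. ∎

We can now treat multipatch domains.

**Theorem 2.** *Let Assumption 2 hold. Suppose that, on each patch, each of $\alpha$ and $\beta$ has supremum at most $C_a$ times its infimum. Then, for $0\le r\le d$,*
$$C^{-1}a(u,u)\le a(\mathcal Iu,\mathcal Iu)\le C\,a(u,u)\qquad\forall u\in V^r .$$
*If $a$ is positive definite on $V^r$, then*
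$$\kappa\big(\mathbf C^{-1}\mathbf B\,\mathbf C^{-T}\mathbf K\big)\le C^2\,\kappa\big(\mathbf B\,\mathbf K_{\rm lo}\big).$$
*The constant $C$ depends only on $d$, $\gamma$, $C_G$ and $C_a$. It is independent of the degrees, the meshsizes, the number of patches, and the coefficient jumps between patches.*

*Proof.* By Theorem 1, the maps $I_1$ on $S_i$ and $\Pi$ on $S_i'$ are uniformly bounded in $L^2$, and so are their inverses. The norm of a tensor product of Hilbert space operators is the product of their norms. Thus $\mathcal I$ preserves the $L^2$ norm of each component on the unit cube, up to constants.

Pull-back by $G_k$ changes the squared $L^2$ norm of an $r$-form by a factor comparable to $H_k^{2r-d}$. This factor is the same for $u$ and $\mathcal Iu$. Hence the two forms have equivalent $L^2$ norms on each patch. The same is true of $\mathrm du$ and $\mathrm d\mathcal Iu=\mathcal I\mathrm du$.

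Inserting the coefficients and summing over the patches proves the first statement. It says that $\mathbf K_{\rm lo}$ and $\mathbf C^{-T}\mathbf K\mathbf C^{-1}$ are spectrally equivalent. The second statement follows, because $\mathbf C^{-1}\mathbf B\mathbf C^{-T}\mathbf K$ is similar to $\mathbf B\mathbf C^{-T}\mathbf K\mathbf C^{-1}$. ∎

With $\mathbf B=\mathbf K_{\rm lo}^{-1}$, the condition number is bounded uniformly. The equivalence holds patch by patch, and $\mathcal I$ preserves vanishing traces. The local Schur complements of the two discretizations are therefore spectrally equivalent as well. This is the transfer for which [1, 12] use the control net, now without dependence on $p$.

As with Gauss–Lobatto points, the low-order mesh is graded towards the patch boundaries, and $\mathbf B$ has to cope with the resulting anisotropy. By Proposition 2, the gaps at the boundary have size $1/(p\Lambda(0))$. This is of order $p^{-2}$ for a single element, and of order $h/(p\log p)$ when $ph\le1$.

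## 6 Conclusion

We have shown that the FEM–SEM equivalence extends to maximally smooth splines on quasi-uniform meshes. The low-order problem has exactly as many unknowns as the spline problem, the transfer is nodal interpolation, and the constants are independent of the degree. The result covers the whole de Rham complex on conforming multipatch domains.

The analysis does not cover strongly graded meshes, repeated interior knots, or non-matching interfaces, and the constants are not explicit. The nodes solve the univariate nonlinear system (6). We have proved that a solution exists and that every solution works, but we have not analysed an algorithm for computing one. The matrix $\mathbf C$ inherits the conditioning of the B-spline basis, and rounding errors have not been considered.
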